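# A short proof of Kozhevnikov's theorem on level sets in the Heisenberg group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozhevnikov described the regular level sets of horizontally $C^1$ maps from the first Heisenberg group to the plane. They are Reifenberg flat arcs of dimension two, they satisfy an area formula, and their measure may be zero or infinite. We give a short proof of his whole theorem, including the examples and the coarea formula. Points of the level sets are found by Newton's iteration, and all the examples come from one infinite product of helices.

## 1. Introduction

### 1.1. Motivation and main results

A surjective horizontal differential $\mathbb H^1\to\mathbb R^2$ has the center as its kernel. The center has no complementary subgroup, so the level sets cannot be written as intrinsic graphs. Kozhevnikov [K1, Théorème 1.1] found what replaces the implicit function theorem in this situation. The notation is recalled in Section 2.

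**Theorem 1.1 (Kozhevnikov).** *Let $F\in C^1_H(\mathbb H^1,\mathbb R^2)$, with $F(0)=0$ and $d_hF(0)$ invertible. There are arbitrarily small compact neighborhoods $U$ of $0$ for which the following holds.*

1. *$F^{-1}(0)$ is Reifenberg flat in $U$ with respect to the center, with constant tending to $0$ with the scale. Conversely, a closed set through $0$ with this property near $0$ coincides near $0$ with the zero set of such a map.*
2. *$\Gamma=F^{-1}(0)\cap U$ is a simple arc, called a vertical curve.*
3. *$\dim_h\Gamma=2$.*
4. *$\dim_E\Gamma\in[1,2]$, and every value in this interval occurs.*
5. *With $\sigma=\{A_0<\dots<A_n\}$ ranging over the subdivisions of $\Gamma$, and $\|\sigma\|=\max_i d(A_i,A_{i+1})$,*
$$\mathcal H^2(\Gamma)=\tfrac12\mathcal S^2(\Gamma)=\liminf_{\|\sigma\|\to0}\sum_i d(A_i,A_{i+1})^2 .$$
6. *Suppose that $F\in C^{1,\alpha}_H$ with $\alpha>0$, or only that one component of $F$ has a Dini continuous horizontal gradient. Then $\Gamma$ is strongly Ahlfors regular: its subarcs satisfy*
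$$\mathcal H^2([A,B])=(1+o(1))\,d(A,B)^2\tag{1.1}$$
*uniformly as $d(A,B)\to0$. Moreover, with Stieltjes integrals and the appropriate orientation,*
$$\mathcal H^2(\Gamma)=\int_\Gamma dz+2\int_\Gamma x\,dy-2\int_\Gamma y\,dx .\tag{1.2}$$
7. *There are vertical curves with $\mathcal H^2(\Gamma)=\infty$ and with $\mathcal H^2(\Gamma)=0$. Every map in $C^{1,\alpha}_H(\mathbb H^1,\mathbb R^2)$ satisfies the coarea formula (Theorem 5.1).*

Item 2 was found independently by Leonardi and Magnani [LM], and the theory was extended in the thesis [K2]. Magnani, Stepanov and Trevisan [MST] treated $C^{1,\alpha}_H$ maps by solving a rough equation for the level sets. Antonelli and Young studied sets satisfying a vertical cone condition [AY1]. They later proved the coarea formula for all Lipschitz maps [AY2]. That deeper result relies on items 2 and 5, and we do not reprove it.

Apart from textbook measure theory, our proof uses only the Taylor and Whitney theorems stated in Section 2.

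### 1.2. Description and structure of the article

Section 3 proves items 1–3. The first difficulty is to show that a level set has enough points. This is done by degree theory in [K1], by flows of continuous vector fields in [K1, LM], and by Schauder's theorem in [MST]. We observe that the Newton iteration, which [K1] uses for local surjectivity, suffices once one records how far it travels, as in Graves's theorem [G]. The order on a level set and the idea of bisection come from [K1]; see also [AY1]. Here a single bisection gives both the topology and the dimension.

Section 4 proves items 4–7. The covering argument for item 5 is essentially that of [K1]. For item 6 we apply Young's device of deleting points [Y] directly to a subdivision. This avoids both the bi-Lipschitz parametrization and the sewing lemma.

The examples are where the most is saved. In [K1] they require estimates of Stieltjes sums of lacunary series, a special lifting procedure, and separate constructions with Koch curves. We keep the lacunary series, whose terms can be viewed as helices [AY1], but we multiply the terms in the group. The triangle inequality then gives the only estimate needed. The Euclidean dimension is computed by the classical method of random coefficients [Ka].

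Section 5 derives the coarea formula from a blow-up, following the strategy of [M2, MST]. Newton's iteration reduces the blow-up to counting the vertical curves that cross a cylinder. No theory of intrinsic surfaces is used.

## 2. Basic notions and notation

### 2.1. The Heisenberg group

Write points of $\mathbb H^1$ as $(w,z)$, with $w=(x,y)\in\mathbb R^2=\mathbb C$, and set
$$(w,z)(w',z')=(w+w',\,z+z'-2\det(w,w')),\qquad \pi(w,z)=w .$$
The elements $(0,t)$ form the center. The norm $\|(w,z)\|=\max(|w|,|z|^{1/2})$ is subadditive and defines the metric $d(A,B)=\|A^{-1}B\|$. The closed ball $\mathbb B(A,r)$ has diameter $2r$, and $\mathbb B_r=\mathbb B(0,r)$ is the cylinder $\{|w|\le r,\ |z|\le r^2\}$.

The Hausdorff and spherical measures $\mathcal H^k,\mathcal S^k$ of $d$ are built from $(\operatorname{diam})^k$ with no normalizing factor. We write $\dim_h$ and $\dim_E$ for the Hausdorff dimensions with respect to $d$ and to the Euclidean metric. The letter $c$ denotes positive constants.

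Put
$$\kappa(A,B)=z(A^{-1}B)=z(B)-z(A)+2\det(\pi A,\pi B-\pi A).\tag{2.1}$$
This function is antisymmetric, and the group law gives
$$\kappa(A,C)=\kappa(A,B)+\kappa(B,C)-2\det(\pi B-\pi A,\pi C-\pi B).\tag{2.2}$$

Let $Z_{A,r}=\{A\cdot(0,t):|t|\le r^2\}$. A closed set $K$ is *flat in $U$* if the Hausdorff distance between $K\cap\mathbb B(A,r)$ and $Z_{A,r}$ is $o(r)$ as $r\to0$, uniformly in $A\in K\cap U$. This is the property in item 1.

### 2.2. Horizontal differentiability

A map $F$ is $C^1_H$ if there is a continuous matrix function $d_hF$ such that
$$F(B)=F(A)+d_hF(A)(\pi B-\pi A)+o(d(A,B))\qquad\text{as }B\to A .$$
It is $C^{1,\alpha}_H$ if $d_hF$ is locally $\alpha$-Hölder for $d$. A gradient $d_hf$ is *Dini continuous* if locally $|d_hf(A)-d_hf(B)|\le m(d(A,B)^2)$, where $m$ is nondecreasing and $\int_0^1m(t)\,dt/t<\infty$. The last condition is equivalent to $\sum_k m(2^{-k})<\infty$.

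**Theorem 2.1 (Taylor; [FS, Theorem 1.42]).** *If $F\in C^1_H$ and $d(A,B)\le r$, then*
$$|F(B)-F(A)-d_hF(A)(\pi B-\pi A)|\le c\,r\sup_{\mathbb B(A,cr)}\|d_hF-d_hF(A)\|.$$

**Theorem 2.2 (Whitney; a special case of [FSS, Theorem 6.8]).** *Let $K$ be compact, and suppose that $|\pi B-\pi A|=o(d(A,B))$ uniformly for $A,B\in K$. Then some $F\in C^1_H(\mathbb H^1,\mathbb R^2)$ has $F=0$ and $d_hF=\mathrm{Id}$ on $K$.*

## 3. Vertical curves in the Heisenberg group

### 3.1. Preliminary considerations

After composing $F$ with a linear map, we may assume $d_hF(0)=\mathrm{Id}$. By Theorem 2.1 there are $R>0$ and a nondecreasing function $\varepsilon\le1/10$, with $\varepsilon(0+)=0$, such that
$$\|d_hF(A)-\mathrm{Id}\|\le\tfrac14,\qquad |F(B)-F(A)-d_hF(A)(\pi B-\pi A)|\le\tfrac12\varepsilon(r)r\tag{3.1}$$
whenever $A,B\in\mathbb B_R$ and $d(A,B)\le r$.

A *level* is a set $F^{-1}(a)\cap\mathbb B_R$. All our estimates will be uniform in $a$. If $A,B$ lie in one level and $r=d(A,B)$, then (3.1) gives
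$$|\pi B-\pi A|\le\varepsilon(r)r,\qquad\text{and hence}\qquad d(A,B)^2=|\kappa(A,B)|.\tag{3.2}$$

**Lemma 3.1 (Newton's iteration).** *If the ball $\mathbb B(P,2|F(P)-a|)$ lies in $\mathbb B_R$, then it meets $F^{-1}(a)$.*

*Proof.* Set $P_0=P$, $e_k=a-F(P_k)$ and $P_{k+1}=P_k\cdot(e_k,0)$. Then $d(P_k,P_{k+1})=|e_k|$, and (3.1) gives $|e_{k+1}|\le|e_k|/2$ when both points lie in $\mathbb B_R$. By induction the sequence stays in the given ball. It converges to a point where $F=a$. ∎

**Corollary 3.2.** *If $A\in\mathbb B_{R/2}$ and $r\le R/4$, then every $P\in Z_{A,r}$ is within $\varepsilon(r)r$ of the level of $A$.*

*Proof.* Since $\pi P=\pi A$, (3.1) gives $2|F(P)-F(A)|\le\varepsilon(r)r$. ∎

### 3.2. Reifenberg flat vertical sets

*Proof of item 1.* Let $A\in F^{-1}(0)\cap\mathbb B_{R/2}$, $r\le R/4$ and $\varepsilon=\varepsilon(r)$. A zero $B\in\mathbb B(A,r)$ of $F$ is at distance $|\pi B-\pi A|\le\varepsilon r$ from the point $A\cdot(0,\kappa(A,B))$ of $Z_{A,r}$.

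In the other direction, let $|t|\le r^2$. Corollary 3.2 gives a zero $B$ within $\varepsilon r$ of $A\cdot(0,(1-\varepsilon^2)t)$, hence within $2\varepsilon r$ of $A\cdot(0,t)$. It lies in $\mathbb B(A,r)$, because $|\kappa(A,B)|\le(1-\varepsilon^2)r^2+\varepsilon^2r^2$. Thus $F^{-1}(0)$ is flat in $\mathbb B_{R/2}$.

Conversely, let $K\ni0$ be closed and flat in $\mathbb B_\rho$. The map $\pi$ is $1$-Lipschitz and constant on each $Z_{A,r}$, so Theorem 2.2 applies to $K\cap\mathbb B_\rho$. Let $F$ be the resulting map. Suppose that $F$ has zeros $P\notin K$ arbitrarily close to $0$. Let $A\in K$ be nearest to $P$ and put $r=d(A,P)$, so that $0<r\le\|P\|$. Flatness of $F^{-1}(0)$ puts $P$ within $o(r)$ of $Z_{A,r}$. Flatness of $K$ then puts $P$ within $o(r)$ of $K$, contradicting the choice of $A$. ∎

### 3.3. Topological considerations

Let $A,B,C$ lie in one level, and let $\varepsilon=\varepsilon(\operatorname{diam}\{A,B,C\})$. By (2.2) and (3.2),
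$$|\kappa(A,C)-\kappa(A,B)-\kappa(B,C)|\le\varepsilon^2\big(|\kappa(A,B)|+|\kappa(B,C)|\big).\tag{3.3}$$
So the relation $A<B\iff\kappa(A,B)>0$ is transitive. It is a total order on the level, and its closed intervals $[A,B]$ are compact. Applying (3.3) twice to points $A\le P\le Q\le B$ gives
$$\operatorname{diam}[A,B]\le\frac{d(A,B)}{1-\eta},\qquad\text{where }\eta=\varepsilon(\operatorname{diam}[A,B])^2\le\tfrac1{100}.\tag{3.4}$$
In particular, $\operatorname{diam}[A,B]=(1+o(1))\,d(A,B)$.

**Proposition 3.3.** *An interval $[A,B]\subset\mathbb B_{R/8}$ with $A<B$ is homeomorphic to $[0,1]$ by an increasing map, and $\dim_h[A,B]=2$.*

*Proof.* Let $P<Q$ in $[A,B]$, and put $k=\kappa(P,Q)$ and $N=P\cdot(0,k/2)$. Corollary 3.2 gives a point $M$ of the level with $d(N,M)^2\le\eta k/2$. By (2.2),
$$\kappa(P,M)=\tfrac k2+\kappa(N,M),\qquad \kappa(M,Q)=\tfrac k2+\kappa(M,N)-2\det(\pi N-\pi M,\pi Q-\pi P).$$
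By (3.2), both numbers are within $(\frac12+\sqrt2)\eta k\le2\eta k$ of $k/2$. In particular, $P<M<Q$.

Start with $P_0=A$, $P_1=B$ and repeat this bisection. We obtain an increasing family $P_t$ indexed by the dyadic $t\in[0,1]$. Define $p,q$ by $2^{-p}=\frac12-2\eta$ and $2^{-q}=\frac12+2\eta$. Each interval $[P_t,P_{t+2^{-n}}]$ of generation $n$ satisfies
$$2^{-np}\,\kappa(A,B)\le\kappa(P_t,P_{t+2^{-n}})\le2^{-nq}\,\kappa(A,B).$$

Let $\tau(P)=\sup\{t:P_t\le P\}$, and for $P\le Q$ put $h=\tau(Q)-\tau(P)$. If $h>2^{1-n}$, then $[P,Q]$ contains an interval of generation $n$. If $h<2^{-n}$, it is covered by at most two adjacent ones. With (3.4), this yields
$$c^{-1}h^{p}\le d(P,Q)^2\le c\,h^{q}.$$
So $\tau$ is continuous and injective. Its image is compact and contains the dyadic numbers, so $\tau$ is a homeomorphism onto $[0,1]$.

The same inequalities give $2/p\le\dim_h[A,B]\le2/q$. Cut $[A,B]$ into finitely many short arcs and apply this bound to each. As the arcs shrink, $\eta\to0$ and $p,q\to1$. ∎

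*Proof of items 2 and 3.* For small $r$, Corollary 3.2 gives zeros $A_\pm$ of $F$ within $r/10$ of $(0,\pm r^2)$. Then $A_-<0<A_+$, and $[A_-,A_+]\subset\mathbb B_{3r}$ by (3.4). The set
$$U=\{P\in\mathbb B_{3r}:\ \kappa(A_-,P)\ge0,\ \kappa(P,A_+)\ge0\}$$
is a compact neighborhood of $0$, and $F^{-1}(0)\cap U=[A_-,A_+]$. Apply Proposition 3.3. ∎

## 4. Metric properties of vertical curves

In Sections 4.1 and 4.2, $\Gamma$ is any arc as in Proposition 3.3, in any level. For a subdivision $\sigma$ we write
$$S(\sigma)=\sum_i\kappa(A_i,A_{i+1})=\sum_i d(A_i,A_{i+1})^2 .$$

### 4.1. Area formula

We need two facts about balls. First, if two points $A,B$ of a level lie in a ball $\mathbb B(P,r)$, then (2.2), applied to $P,A,B$, and (3.2) give
$$|\kappa(A,B)|\le(2+4\varepsilon(2r))\,r^2.\tag{4.1}$$
Second, let $k=\kappa(A,B)>0$. Every $Q\in[A,B]$ satisfies $0\le\kappa(A,Q)\le(1+o(1))k$ and $|\pi Q-\pi A|=o(\sqrt k)$. Therefore
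$$[A,B]\subset\mathbb B\big(A\cdot(0,k/2),r\big)\qquad\text{with }(2r)^2=(2+o(1))k.\tag{4.2}$$

*Proof of item 5.* Let $\ell=\liminf_{\|\sigma\|\to0}S(\sigma)$. Covering $\Gamma$ by the arcs of a subdivision, or by the balls (4.2) around them, gives $\mathcal H^2(\Gamma)\le\ell$ and $\mathcal S^2(\Gamma)\le2\ell$.

For the reverse inequalities it suffices, by compactness, to consider finite covers of $\Gamma$ by small open sets or open balls. Let $A_0$ be the first point of $\Gamma$. As long as $A_i$ is not the last point, choose a member $O_i\ni A_i$ of the cover and put $A_{i+1}=\sup(O_i\cap\Gamma)$. Since the sets are open, $A_{i+1}>A_i$ and no set is chosen twice. The process thus ends with a subdivision $\sigma$ of small mesh, and $S(\sigma)\le\sum(\operatorname{diam}O_i)^2$. For balls, (4.1) improves this to $S(\sigma)\le(\frac12+o(1))\sum(\operatorname{diam}O_i)^2$. ∎

### 4.2. Regular case

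*Proof of item 6.* After the normalization of Section 3.1, some nonzero linear combination $f$ of the components of $F$ has a Dini continuous gradient, with modulus $m$ near $0$. We decrease $R$ if necessary. The function $f$ is constant on each level, and $|d_hf|$ is bounded below on $\mathbb B_R$.

Let $A\le B\le C$ and $s=\kappa(A,B)+\kappa(B,C)$. The vectors $\pi B-\pi A$ and $\pi C-\pi B$ have length at most $\sqrt s$. By Theorem 2.1, their components along $d_hf(B)$ are at most $c\sqrt s\,m(cs)$ in absolute value. So (2.2) gives
$$|\kappa(A,C)-s|\le s\,\mu(s),\qquad\text{where }\mu(s)=c\,m(cs).\tag{4.3}$$

Now take an arc $[A,B]$ with $k=\kappa(A,B)$ so small that
$$\omega(k):=12\int_0^{12k}\mu(u)\,\frac{du}u\le1 .$$
We claim that every subdivision $\sigma$ of $[A,B]$ satisfies $|S(\sigma)-k|\le k\,\omega(k)$. By item 5, this proves (1.1), uniformly in the level.

Delete the interior points of $\sigma$ one at a time, and let $S_j$ be the sum when $j$ intervals remain, so that $S_1=k$. The point to delete is chosen as follows. Among $j\ge2$ intervals there are at least $j/3$ disjoint adjacent pairs. One pair contributes at most $3S_j/j$ to the sum, and we merge it. By (4.3) and (3.3),
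$$|S_j-S_{j-1}|\le\frac{3S_j}j\,\mu\Big(\frac{3S_j}j\Big),\qquad S_j\le2S_{j-1}.$$
If $S_1,\dots,S_{n-1}\le2k$, then $S_1,\dots,S_n\le4k$, and so
$$|S_n-k|\le\sum_{j\ge2}\frac{12k}j\,\mu\Big(\frac{12k}j\Big)\le k\,\omega(k)\le k .$$
Hence $S_n\le2k$ as well, and the claim follows by induction.

Summing (1.1) over a fine subdivision of $\Gamma$ shows that $\mathcal H^2(\Gamma)<\infty$ and that $S(\sigma)\to\mathcal H^2(\Gamma)$ as $\|\sigma\|\to0$. Write $\Delta$ for increments along $\sigma$, and $[\,\cdot\,]_\Gamma$ for the increment between the endpoints of $\Gamma$. Then
$$\sum x_i\Delta y_i-\sum y_i\Delta x_i=\tfrac12\big(S(\sigma)-[z]_\Gamma\big),\qquad \sum x_i\Delta y_i+\sum y_i\Delta x_i=[xy]_\Gamma-\sum\Delta x_i\Delta y_i .$$
By (3.2), $\sum|\Delta x_i\Delta y_i|\le\varepsilon(\|\sigma\|)^2S(\sigma)\to0$. So the two Stieltjes sums converge separately, and the first identity becomes (1.2). ∎

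### 4.3. Irregular examples

For a $C^1$ curve $G=(w,z)$, define its *vertical speed* by $\theta(G)=z'+2\det(w,w')$. If $\tilde w$ is a $C^1$ plane curve, differentiating the group law gives
$$\theta\big(G\cdot(\tilde w,0)\big)=\theta(G)+2\det(\tilde w,\tilde w')+4\det(\tilde w,w').\tag{4.4}$$
If $L$ is the length of $w$ on $[s,t]$, then
$$G(s)^{-1}G(t)=\Big(0,\int_s^t\theta(G)\Big)\cdot H\qquad\text{with }\|H\|\le L.\tag{4.5}$$
Indeed, $H=\big(w(t)-w(s),\,-2\int_s^t\det(w-w(s),w')\big)$, and the last coordinate is at most $2\int_0^Ll\,dl=L^2$ in absolute value.

**The product of helices.** Let $b_n$ be one of the two sequences $n^{-1/2}$ and $n^{-1}$. Choose a sign $\pm$, complex numbers $a_n$ with $|a_n|\le b_n$, and a continuous real function $v_0$ on $I=[0,1/100]$. For $t\in I$ and $n\ge1$, set
$$w_n(t)=10^{-n}a_ne^{\pm i100^nt},\qquad G_N(t)=\Big(0,\int_0^tv_0\Big)\cdot(w_1(t),0)\cdots(w_N(t),0).$$
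The curves $G_N$ converge uniformly to a curve $G$, with $d(G_N,G)\le\sum_{n>N}|w_n|\le10^{-N}b_N/9$. Since $b_j\le2^{n-j}b_n$ for $j<n$,
$$\sum_{j<n}|w_j'|\le\sum_{j<n}10^jb_j\le\tfrac14\,10^nb_n .\tag{4.6}$$
By (4.4) and (4.6), the vertical speed of $G_N$ is
$$v_N=v_0+u_1+\dots+u_N,\qquad\text{where }\big|u_n\mp2|a_n|^2\big|\le b_n^2 .\tag{4.7}$$
The functions $u_n$ are continuous and do not depend on $v_0$.

For $s<t$ in $I$, write $h=t-s$ and define $N=N(h)\ge1$ by $100^{-N-1}<h\le100^{-N}$.

**Lemma 4.1.** *Suppose that $b_n^{-2}\min_Iv_n\to\infty$. Then, uniformly as $h\to0$,*
$$d(G(s),G(t))^2=\kappa(G(s),G(t))=(1+o(1))\int_s^tv_N .\tag{4.8}$$
*Moreover, for some nondegenerate interval $J\subset I$, a left translate of $G(J)$ is a vertical curve.*

*Proof.* By (4.6), the length of $\pi G_N$ on $[s,t]$ is at most $\frac54\,10^{-N}b_N$. Apply (4.5) to $G_N$. Passing from $G_N$ to $G$ multiplies the result on each side by an element of norm at most $10^{-N}b_N/9$. Since $(0,\int v_N)$ is central, we get
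$$G(s)^{-1}G(t)=\Big(0,\int_s^tv_N\Big)\cdot H,\qquad\|H\|\le\big(\tfrac54+\tfrac29\big)10^{-N}b_N\le15\,b_N\sqrt h .$$
By hypothesis, $\|H\|^2=o\big(\int_s^tv_N\big)$. This proves (4.8), and also that $|\pi G(t)-\pi G(s)|=o(d(G(s),G(t)))$.

Restrict $G$ to an interval so short that $d(G(s),G(t))^2=\kappa(G(s),G(t))>0$ for all $s<t$. Then $G$ is a homeomorphism onto an arc $K$. Let $A\in K$ stay away from the endpoints, and let $r$ be small. By the intermediate value theorem, $B\mapsto A\cdot(0,\kappa(A,B))$ maps $K\cap\mathbb B(A,r)$ onto $Z_{A,r}$. It moves each point by $|\pi B-\pi A|=o(r)$. So $K$ is flat near any interior point. Translate such a point to $0$, and apply the converse in item 1 together with item 2. ∎

**Example 4.2 (infinite measure).** Take the sign $+$, $a_n=b_n=n^{-1/2}$ and $v_0=0$. By (4.7), $v_N\ge\sum_{n\le N}1/n\to\infty$, so Lemma 4.1 applies. By (4.8), $S(\sigma)\to\infty$ as $\|\sigma\|\to0$. Item 5 gives $\mathcal H^2(G(J))=\infty$.

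**Example 4.3 (zero measure).** Take the sign $-$ and $a_n=b_n=1/n$, so that $n^{-2}\le-u_n\le3n^{-2}$. Choose $v_0=-\sum_{n\ge1}u_n$. Then
$$\frac1{N+1}\le v_N=-\sum_{n>N}u_n\le\frac3N .$$
The lower bound shows that Lemma 4.1 applies. The upper bound and (4.8) give $S(\sigma)\to0$, so $\mathcal H^2(G(J))=0$.

These are the two curves in item 7.

### 4.4. Euclidean dimension

We use the energy criterion [Fa, Theorem 4.13]: a set that carries a nonzero finite measure $\lambda$ with $\iint|w-w'|^{-b}\,d\lambda\,d\lambda<\infty$ has Hausdorff dimension at least $b$.

*Proof of item 4.* A vertical curve is an arc, and on bounded sets the Euclidean distance is at most $c\,d$. So $1\le\dim_E\Gamma\le\dim_h\Gamma=2$. The map $F=\pi$ gives the value $1$.

Let $1<\beta\le2$, and let $\xi_n$ be independent and uniformly distributed in the unit disc. Take the sign $+$, $b_n=1/n$, $v_0=6$ and
$$w_n(t)=\xi_n\,n^{-1}\,100^{-n/\beta}e^{i100^nt}.$$
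Then $|a_n|\le b_n$, and (4.7) gives $1\le v_N\le11$. So Lemma 4.1 applies. The projection $\gamma=\pi G=\sum w_n$ satisfies
$$|\gamma(t)-\gamma(s)|\le\sum_n100^{-n/\beta}\min(2,100^nh)\le c\,h^{1/\beta}.$$
Since $\kappa(G(s),G(t))=O(h)$, formula (2.1) shows that the coordinate $z$ of $G$ is also $1/\beta$-Hölder. Hence $\dim_EG(J)\le\beta$.

For the lower bound, let $0<b<\beta$. Fix $s<t$ and condition on all the $\xi_n$ with $n\ne N$. Since $1/100<100^Nh\le1$, the vector $\gamma(t)-\gamma(s)$ is then uniformly distributed in a disc of radius
$$\rho=N^{-1}100^{-N/\beta}\,|e^{i100^Nh}-1|\ge\frac{h^{1/\beta}}{200\log(1/h)} .$$
As $b<2$, the mean of $|w|^{-b}$ over any disc of radius $\rho$ is at most $c\rho^{-b}$. Therefore
$$\mathbb E\iint_{I^2}\frac{ds\,dt}{|\gamma(t)-\gamma(s)|^{b}}\le c\int_0^{1/100}h^{-b/\beta}\log^b(1/h)\,dh<\infty .$$
Fix an outcome for which the double integral is finite for every rational $b\in(0,\beta)$. Apply the energy criterion to the image under $\gamma$ of Lebesgue measure on $J$. It gives $\dim_EG(J)\ge\dim_E\gamma(J)\ge\beta$. ∎

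## 5. Coarea formula

**Theorem 5.1.** *Let $F\in C^1_H(\mathbb H^1,\mathbb R^2)$. Suppose that, near each point where $d_hF$ is invertible, (1.1) holds uniformly for the arcs of all levels. Then every Borel set $E$ satisfies*
$$\int_{\mathbb R^2}\mathcal H^2\big(E\cap F^{-1}(a)\big)\,da=\int_E|\det d_hF|\,d\mathcal L^3 .$$

By Section 4.2, the hypothesis holds for every $F\in C^{1,\alpha}_H$. Both $\mathcal L^3$ and $\mathcal H^4$ are Haar measures, so the right side can also be written with $\mathcal H^4$ and a constant factor, as in [K1].

We use the differentiation theorem for the doubling measure $\mathcal L^3$ on $(\mathbb H^1,d)$ [Fe, §§2.8–2.9]: if $\nu$ is a locally finite Borel measure on an open set, and $\nu(\mathbb B(P,r))/\mathcal L^3(\mathbb B(P,r))$ has a finite limit $g(P)$ as $r\to0$ at every point $P$, then $\nu=g\,\mathcal L^3$.

*Proof.* Put $\varphi_E(a)=\mathcal H^2(E\cap F^{-1}(a))$.

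**Regular points.** Consider a point where $d_hF$ is invertible, and normalize as in Section 3.1. This multiplies both sides of the formula by the same factor. Then $F=\pi+o(r)$ on $\mathbb B_r$, so $\varphi_{\mathbb B_r}(a)=0$ unless $|a|\le(1+o(1))r$. If the compact set $\mathbb B_r\cap F^{-1}(a)$ is nonempty, it lies in the interval between its first and last points. So (4.1) and (1.1) give
$$\varphi_{\mathbb B_r}(a)\le(2+o(1))r^2.\tag{5.1}$$

Now fix $0<\lambda<1$ and let $|a|\le\lambda r$. Lemma 3.1 gives points $A_\pm\in F^{-1}(a)$ within $o(r)$ of $(a,\pm\lambda r^2)$. By (2.1), any two points whose projections are $a+o(r)$ satisfy
$$\kappa(P,Q)=z(Q)-z(P)+o(r^2).$$
Hence $z(A_\pm)=\pm\lambda r^2+o(r^2)$ and $\kappa(A_-,A_+)=(2\lambda+o(1))r^2$. By (3.2) and (3.4), each $Q\in[A_-,A_+]$ also has projection $a+o(r)$. The inequalities $\kappa(A_-,Q)\ge0$ and $\kappa(Q,A_+)\ge0$ then give $|z(Q)|\le\lambda r^2+o(r^2)$. So the arc $[A_-,A_+]$ lies in $\mathbb B_r$ for small $r$, and (1.1) gives
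$$\varphi_{\mathbb B_r}(a)\ge(2\lambda+o(1))r^2\qquad\text{uniformly for }|a|\le\lambda r.\tag{5.2}$$

For compact $E$, the function $\varphi_E$ is Borel. Indeed, an open cover of $E\cap F^{-1}(a)$ also covers $E\cap F^{-1}(a')$ for $a'$ near $a$, so $\varphi_E$ is an increasing limit of upper semicontinuous functions. Since the bound (5.1) is finite, Dynkin's lemma extends measurability to all Borel subsets of a small ball. Thus $\nu(E)=\int\varphi_E\,da$ is a locally finite Borel measure on the open set $\{\det d_hF\ne0\}$.

Integrating (5.1) and (5.2) in $a$ gives
$$\lambda^3+o(1)\le\frac{\nu(\mathbb B_r)}{\mathcal L^3(\mathbb B_r)}\le1+o(1).$$
Let $\lambda\to1$ and undo the normalization. Then $\nu$ has density $|\det d_hF|$ at every regular point, which proves the formula on the regular set.

**Critical points.** We use the covering argument behind the coarea inequality (cf. [M1]). Let $E\subset\{\det d_hF=0\}$ be compact. Cover it by $O(r^{-4})$ balls $D_i$ of radius $r$ centered on $E$. By Theorem 2.1, each $F(D_i)$ lies within $o(r)$ of a segment of length $O(r)$, so it has area $o(r^2)$, uniformly in $i$. The function $g_r=\sum_i(2r)^2\mathbf 1_{F(D_i)}$ therefore has integral $o(1)$. By the definition of $\mathcal H^2$, we have $\varphi_E\le\liminf_ng_{1/n}$. Fatou's lemma gives $\varphi_E=0$ almost everywhere. The critical set is a countable union of such compact sets, so it contributes zero to both sides of the formula. ∎

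This completes the proof of Theorem 1.1.
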